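\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\oeta}{{\overline\eta}}

\title[Nakayama's inequality in positive characteristic]{Nakayama's inequality for algebraic fiber spaces with log canonical fibers in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

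\begin{document}

\begin{abstract}
We establish Nakayama's inequalities for the numerical Kodaira dimension in characteristic $p>0$, for every algebraic fiber space whose geometric generic fiber is log canonical. This removes from a theorem of Ejiri the hypothesis that the canonical divisor of the fiber is nef, and it weakens $F$-purity to log canonicity. The inequalities come from a sharp lower bound for volumes, which extends Kawamata's product formula to positive characteristic. The dimension and $p$ are arbitrary, and neither resolution of singularities nor the minimal model program is used.
\end{abstract}
\maketitle

\section{Introduction}

For a surjective morphism $f:X\to Y$ of smooth projective varieties with connected fibers and geometric generic fiber $X_\oeta$, Iitaka's conjecture predicts that
\begin{equation}
\kappa(X)\ge\kappa(X_\oeta)+\kappa(Y). \tag{I}\label{I}
\end{equation}
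A proof in characteristic zero has recently been announced \cite{OAI26}. In positive characteristic the inequality can fail when $X_\oeta$ is very singular \cite{CEKZ21}. Its counterpart for the numerical dimension $\kappa_\sigma$ is due to Nakayama.

\begin{thm}[{\cite[V.4.1]{Nak04}, \cite[\S3]{Fuj20}}]
Assume that the characteristic is zero. If $D$ and $E$ are $\Q$-divisors on $X$ and $Y$, and $D-K_{X/Y}$ is nef, then
\begin{equation}
\kappa_\sigma(D+f^*E)\ge\max\big\{\kappa_\sigma(D_\oeta)+\kappa(E),\ \kappa(D_\oeta)+\kappa_\sigma(E)\big\}. \tag{N}\label{N}
\end{equation}
\end{thm}

In positive characteristic, Ejiri \cite[Theorem~4.1]{Eji22} obtained \eqref{N} when the geometric generic fiber is $F$-pure and its log canonical divisor is nef. His variant over bases of maximal Albanese dimension \cite[\S6]{Eji22} also requires nefness. Without nefness, the closest earlier result is due to Patakfalvi \cite{Pat20}: $K_{X/Y}$ is pseudo-effective if $X_\oeta$ is integral and not uniruled. That hypothesis excludes some smooth fibers of general type.

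We prove \eqref{N} with no positivity hypothesis on the fiber, in the following setting.

\begin{setting}\label{set}
The base field $k$ is $F$-finite of characteristic $p>0$. The morphism $f:X\to Y$ is surjective, $X$ is a normal projective variety of dimension $N$, and $Y$ is a regular projective variety of dimension $n$. We put $d=N-n$. Moreover:
\begin{itemize}
\item $\Delta$ is an effective $\Q$-divisor on $X$ such that $K_X+\Delta$ is $\Q$-Cartier;
\item $X_\oeta$ is normal and $(X_\oeta,\Delta_\oeta)$ is log canonical;
\item $D$ is a $\Q$-Cartier divisor on $X$ such that $D-(K_{X/Y}+\Delta)$ is nef;
\item $E$ is an arbitrary $\Q$-divisor on $Y$.
\end{itemize}
\end{setting}

The hypotheses of \cite[Theorem~4.1]{Eji22} imply these, by \cite[Remark~4.2]{Eji22} and \cite[Theorem~3.3]{HW02}. The invariant $\kappa_\sigma$ is defined by an upper limit. Using a lower limit instead gives Nakayama's $\kappa_\sigma^-$, which is the numerical dimension of \cite{CHMS14}. One has $\kappa\le\kappa_\sigma^-\le\kappa_\sigma$.

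\begin{thm}\label{main}
In Setting~\ref{set}, let $B$ and $C$ be Cartier divisors on $X_\oeta$ and $Y$. Then there is an ample Cartier divisor $A$ on $X$ such that, for all $m\ge1$,
\begin{equation}\label{prod}
h^0\big(\lfloor m(D+f^*E)\rfloor+A\big)\ge h^0\big(\lfloor mD_\oeta\rfloor+B\big)\cdot h^0\big(\lfloor mE\rfloor+C\big).
\end{equation}
Consequently
\begin{align*}
\kappa_\sigma^-(D+f^*E)&\ge\kappa_\sigma^-(D_\oeta)+\kappa_\sigma^-(E),\\
\kappa_\sigma(D+f^*E)&\ge\max\big\{\kappa_\sigma(D_\oeta)+\kappa^-_\sigma(E),\ \kappa^-_\sigma(D_\oeta)+\kappa_\sigma(E)\big\}.
\end{align*}
In particular, \eqref{N} holds.
\end{thm}

Taking $D=K_{X/Y}$ and $E=K_Y$, we see that for smooth $X$, $Y$ and $X_\oeta$ the inequality \eqref{I} holds whenever $\kappa(X)=\kappa_\sigma^-(X)$. Under Ejiri's hypotheses, and in several other cases, we get $\kappa_\sigma$ in all three places.

\begin{cor}\label{sym}
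In Setting~\ref{set}, suppose that one of the divisors $D_\oeta$ and $E$ is nef, or satisfies $\kappa=\kappa_\sigma$, or lies on a variety of dimension at most three. Then
\begin{equation}
\kappa_\sigma(D+f^*E)\ge\kappa_\sigma(D_\oeta)+\kappa_\sigma(E). \tag{S}\label{S}
\end{equation}
In particular, \eqref{S} holds if $\dim X\le7$.
\end{cor}

We do not prove \eqref{S} in general. The obstacle is the one that Fujino \cite{Fuj20} pointed out in characteristic zero after \cite{Les22}: upper limits are not multiplicative. It is already present when $f$ is the projection of a product.

Theorem~\ref{main} is deduced from an inequality for volumes. For canonical divisors in characteristic zero, this inequality is due to Kawamata \cite{Kaw07}.

\begin{thm}\label{volthm}
In Setting~\ref{set},
\[
\frac{\vol(D+f^*E)}{N!}\ge\frac{\vol(D_\oeta)}{d!}\cdot\frac{\vol(E)}{n!}.
\]
\end{thm}

Equality holds for products, and log canonicity cannot be dropped (Example~\ref{ex}).

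The argument of \cite{Eji22} needs Frobenius trace maps on the fiber to be surjective, and this is where nefness is used. We count dimensions instead. Taking initial terms along a generic fiber $F$ turns the sections of a big divisor $L$ into a graded linear series $W$ on $F\times\PP^n$. The second asymptotic term of $\dim W_m$ can be computed on $X$, where it involves $K_X$. It can also be bounded on $F\times\PP^n$, where it involves $K_F$. When $L$ is an adjoint divisor, the comparison forces $W$ to have nearly maximal volume. A Frobenius base change, as in \cite{Pat14,Eji22}, removes the remaining error.

Several ingredients have antecedents. The use of log canonicity to control a second Riemann--Roch coefficient is modeled on Odaka's proof of K-stability \cite{Oda12}. For big divisors that coefficient was studied by Li \cite{Li21}. Lemma~\ref{val} is in substance a statement about Temkin's K\"ahler seminorm \cite{Tem16}; see also \cite{Can17}. The comparison of sections with volumes is discussed in \cite{FLT23}. We include proofs of these auxiliary statements in the form that we need.

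Section~\ref{s2} fixes terminology. Sections~\ref{s3} and~\ref{s4} contain the estimates for Hilbert functions and for log canonical pairs. Theorem~\ref{volthm} is proved in Section~\ref{s5}, and Theorem~\ref{main} and Corollary~\ref{sym} in Section~\ref{s6}.

\section{Definitions and terminology}\label{s2}

\begin{defn}
Let $D$ be a $\Q$-Cartier divisor on a normal projective variety. Then $\kappa_\sigma(D)$ (resp.\ $\kappa^-_\sigma(D)$) is the largest integer $r\ge0$ for which the upper (resp.\ lower) limit of $h^0(\lfloor mD\rfloor+A)/m^r$ is positive for some ample Cartier divisor $A$. It is $-\infty$ if there is no such $r$.
\end{defn}

In dimension $N$ we put $\vol(D)=\lim N!\,h^0(mD)/m^N$, where $m$ runs over sufficiently divisible integers. The limit exists over any field \cite{Cut14}. The same definitions apply to $X_\oeta$, which is a disjoint union of conjugate normal varieties.

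A pair is \emph{log canonical} if every prime divisor on every normal birational model has log discrepancy at least $0$. This property is preserved by extensions of algebraically closed fields, because a divisor violating it can be spread out and specialized.

From here to the end of Section~\ref{s4}, the field $k$ is algebraically closed and uncountable. Let $\cK$ be a function field of dimension $N$ over $k$. A \emph{model} is a normal projective variety with function field $\cK$. A \emph{valuation} is a real valuation of $\cK$ that is trivial on $k$.

\begin{defn}
A \emph{b-divisor} (resp.\ an \emph{integral b-divisor}, a \emph{b-bundle}) is a $\Q$-Cartier divisor (resp.\ a Cartier divisor, a vector bundle) on some model, identified with its pullbacks to higher models. The \emph{trace} of a b-divisor on a model is its push-forward to that model.
\end{defn}

Sections, volumes and intersection numbers of b-divisors do not depend on the model. We write $v(M)$ for the value of a local equation of $M$ at the center of a valuation $v$. Thus $M\le M'$ if and only if $v(M)\le v(M')$ for all $v$. Normalized blow-ups give the following b-divisors:
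\begin{itemize}
\item for a nonzero ideal $\mathfrak a$ on a model, the b-divisor with values $v(\mathfrak a)$;
\item for a b-divisor $M$, the b-divisor $M_+$ with values $\max\{v(M),0\}$;
\item for a finite-dimensional subspace $0\ne U\subset\cK$, the base point free b-divisor $P(U)$ with values $-\min_{u\in U}v(u)$.
\end{itemize}
Every b-divisor $M$ is a rational multiple of some $P(U)-P(U')$. Hence $v(M)$ is continuous in $v$ for the topology of pointwise convergence.

Canonical divisors are defined by a fixed rational $N$-form $\omega_0\neq0$. For a tuple $z=(z_1,\dots,z_N)$ we put $dz=dz_1\wedge\dots\wedge dz_N$. The \emph{Mather canonical divisor} of a model $X$ is the b-divisor $\widehat K_X$, defined on the normalized Nash blow-up, with
\[
v(\widehat K_X)=\max\{v(\omega_0/dz)\mid dz\ne0,\ \text{all $z_i$ are regular at the center of $v$ on $X$}\}.
\]
It can only increase when $X$ is replaced by a higher model.

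\begin{defn}
A \emph{big graded series} $W$ is a sequence of subspaces $W_m\subset\cK$, given for $m\gg0$, with three properties: $W_mW_{m'}\subset W_{m+m'}$; there is an integral b-divisor $L$ with $W_m\subset H^0(mL)$ for all $m$; and the ratios of elements of $W_m$ generate $\cK$ for $m\gg0$.
\end{defn}

Put $P_m=P(W_m)$. By Fujita approximation for graded series \cite[Theorems~2.13 and~3.5]{LM09}, the following limits exist, are positive and agree:
\begin{equation}\label{fujita}
\vol(W):=\lim_{m\to\infty}\frac{N!\,\dim W_m}{m^N}=\lim_{m\to\infty}\frac{P_m^N}{m^N}.
\end{equation}

\begin{lem}\label{gamma}
Let $N\ge2$ and let $W$ be a big graded series. For every b-divisor $M$ the limit $\gamma_W(M)=\lim_m M\cdot P_m^{N-1}/m^{N-1}$ exists, and the following hold.
\begin{enumerate}
\item If $A$ is very ample on a model and $S\in|A|$ is very general, then
\[
\dim W_m|_S=\gamma_W(A)\,m^{N-1}/(N-1)!+o(m^{N-1}).
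\]
\item $\gamma_W(P_m)\le m\vol(W)$, and $\gamma_W(M)\ge\vol(M)^{1/N}\vol(W)^{1-1/N}$ for big $M$.
\item Let $W_m=H^0(mL)$ for a big integral b-divisor $L$, and write $\gamma_L=\gamma_W$ and $L_j=P_j/j$. For each $M$ there is a constant $C$ such that
\[
\vol(L_j+\eps M)\ge L_j^N+N\eps\,L_j^{N-1}\cdot M-C\eps^2\qquad(j\gg0,\ |\eps|\le1).
\]
Moreover $\frac{d}{d\eps}\big|_{\eps=0}\vol(L+\eps M)=N\gamma_L(M)$. In particular $\gamma_L(L)=\vol(L)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a model carrying each $P_m$. A very general $S$ pulls back to a prime divisor on all of them, and $W|_S$ is a big graded series with $P(W_m|_S)=P_m|_S$. So \eqref{fujita} on $S$ gives (1) and the existence of $\gamma_W(A)$. The limit exists for all $M$ by linearity.

The first inequality of (2) follows from $lP_m\le P_{lm}$. The second is the Khovanskii--Teissier inequality when $M$ is nef, and it follows for big $M$ by \eqref{fujita}.

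For (3) we follow \cite{BFJ09}. Write $M$ as a difference of nef b-divisors, and use Siu's inequality $\vol(Q-Q')\ge Q^N-NQ^{N-1}\cdot Q'$ for nef $Q,Q'$ \cite[Theorem~2.2.15]{Laz04}. The constant is uniform in $j$, since all $L_j$ lie below one nef b-divisor. Letting $j\to\infty$ gives
\[
\vol(L+\eps M)\ge\vol(L)+N\eps\gamma_L(M)-C\eps^2
\]
for both signs of $\eps$. As $\vol^{1/N}$ is concave on the big cone, the derivative exists and has the stated value.
\end{proof}

The functional $\gamma_W$ is linear, depends only on numerical classes, and is nonnegative on effective b-divisors.

\section{Hilbert functions of graded linear series}\label{s3}

Throughout this section $N\ge2$. We estimate the second term of a Hilbert function by comparing the degrees $m$ and $pm$. Two lemmas are needed.

\begin{lem}\label{twist}
Let $Q_m$ $(m\gg0)$ be big integral b-divisors with $Q_m+Q_{m'}\le Q_{m+m'}$ and $Q_m\le mL$ for a fixed $L$. Let $\gamma$ be the functional of the big graded series $H^0(Q_m)$. Then every b-bundle $\cE$ of rank $r$ satisfies
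\[
h^0(\cE(Q_m))=r\,h^0(Q_m)+\gamma(\det\cE)\frac{m^{N-1}}{(N-1)!}+o(m^{N-1}).
\]
\end{lem}

\begin{proof}
Let $M$ be a Cartier divisor and $A$ a very ample divisor on some model. Choose $m_0$ and nonzero $u_\pm\in H^0(Q_{m_0}\pm M)$. Then
\[
u_+H^0(Q_{m-m_0})\subset H^0(Q_m+M)\subset u_-^{-1}H^0(Q_{m+m_0}).
\]
Restrict these spaces to a very general $S\in|A|$. The kernel on the middle space is $H^0(Q_m+M-S)$, so Lemma~\ref{gamma}(1) gives
\[
h^0(Q_m+M)-h^0(Q_m+M-A)=\gamma(A)\frac{m^{N-1}}{(N-1)!}+o(m^{N-1}).
\]
Every Cartier divisor is a difference of very ample ones, so the lemma holds for line bundles.

On a high enough model, $\cE$ has a filtration whose quotients are line bundles. This gives the inequality $\le$ for every b-bundle. Now take an exact sequence of vector bundles $0\to\cE\to\cO(A)^{\oplus s}\to\cE'\to0$. The inequality $\le$ for $\cE'$ and the equality for $\cO(A)$ give the inequality $\ge$ for $\cE$.
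\end{proof}

\begin{lem}\label{det}
Let $X$ be a model. Choose a model $X'\to X$ on which $\cE=\cO_{X'}\cdot\cO_X^{1/p}\subset\cK^{1/p}$ is locally free, and put $c=p^{N-1}(p-1)$. Then $(\det\cE)^{\otimes2}\cong\cO(cK_\cE)$ for a b-divisor $K_\cE\ge\widehat K_X$ whose trace on $X$ is $K_X$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the Cartier operator on rational $N$-forms. Each $\omega\ne0$ defines a $\cK$-bilinear form $b_\omega(g,h)=\mathcal C(g^ph^p\omega)/\omega$ on $\cK^{1/p}$.

If $dz\ne0$, the monomials $z^{a/p}$ with $0\le a_i<p$ are a basis of $\cK^{1/p}$. The value $b_{dz}(z^{a/p},z^{a'/p})$ is $1$ if $a_i+a'_i=p-1$ for all $i$, and $0$ otherwise. So $b_{dz}$ has discriminant $\pm1$ in this basis. Next, $b_{u\omega}(g,h)=u^{-1}b_\omega(u^{1/p}g,h)$, and multiplication by $u^{1/p}$ has determinant $u^{p^{N-1}}$. Hence $b_{\omega_0}$ has discriminant $\pm(\omega_0/dz)^{-c}$ in this basis.

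Define $cK_\cE$ locally as minus the divisor of the discriminant of $b_{\omega_0}$ in a basis of $\cE$. Then $\cO(cK_\cE)\cong(\det\cE)^{\otimes 2}$. If the $z_i$ are regular at the center of $v$ on $X$, the $z^{a/p}$ are local sections of $\cE$, so $v(K_\cE)\ge v(\omega_0/dz)$. Equality holds when the $z_i$ are \'etale coordinates there, because the $z^{a/p}$ are then a basis of $\cE$.
\end{proof}

\begin{prop}\label{second}
Let $X$ be a model.
\begin{enumerate}
\item Every big graded series $W$ satisfies
\[
\dim W_m\le\frac{\vol(W)}{N!}m^N-\frac{\gamma_W(\widehat K_X)}{2(N-1)!}m^{N-1}+o(m^{N-1}).
\]
\item If $L$ is a big Cartier divisor on $X$, and $M$ is a b-divisor whose trace on $X$ is $K_X$, then
\[
h^0(mL)=\frac{\vol(L)}{N!}m^N-\frac{\gamma_L(M)}{2(N-1)!}m^{N-1}+o(m^{N-1}).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Put $Q_m=P(W_m)$ in case (1) and $Q_m=mL$ in case (2). In case (1) we have $W_m\subset H^0(Q_m)$ and $P(H^0(Q_m))=Q_m$. Thus the series $H^0(Q_m)$ has the same volume and the same functional $\gamma$ as $W$.

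Take $\cE$ as in Lemma~\ref{det}. The $p$-th power map embeds $H^0(\cE(Q_m))$ in $H^0(pQ_m)\subset H^0(Q_{pm})$. In case (2) this embedding is onto $H^0(Q_{pm})$, since $\cE$ contains $\cO_X^{1/p}$. For $a(m)=h^0(Q_m)/m^N$, Lemmas~\ref{twist} and~\ref{det} therefore give
\[
a(pm)\ge a(m)+\frac{p-1}{p}\cdot\frac{\gamma(K_\cE)}{2(N-1)!}\cdot\frac1m+o\Big(\frac1m\Big),
\]
with equality in case (2). Summing over $m,pm,p^2m,\dots$, we get
\[
\lim_{j\to\infty}a(j)\ge a(m)+\frac{\gamma(K_\cE)}{2(N-1)!}\cdot\frac1m+o\Big(\frac1m\Big),
\]
again with equality in case (2). Since $K_\cE\ge\widehat K_X$, this proves (1).

For (2) it remains to show that $\gamma_L(M')=0$ if $M'$ has trace zero on $X$. Writing $M'=M'_+-(-M')_+$ and scaling, we may assume that $M'$ is effective and integral. Then $h^0(mL+M')=h^0(mL)$ for all $m$, and Lemma~\ref{twist} gives $\gamma_L(M')=0$.
\end{proof}

\section{Mather canonical divisors and log canonical pairs}\label{s4}

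Let $(F,\Delta)$ be a projective log canonical pair of dimension $d\ge1$, with $\Delta\ge0$ and function field $\cK$. To apply Proposition~\ref{second}(1), we need models of $F\times\PP^n$ with large Mather canonical divisor. They will take the place of a log resolution.

For a valuation $v$ and a rational $d$-form $\omega\ne0$, put $v_\Delta(\omega)=v(\operatorname{div}_F\omega+\Delta)$. For $x\in(\cK^*)^d$, put $d\log x=dx/(x_1\cdots x_d)$. Define
\[
a(v)=\inf\{v_\Delta(d\log x)\mid x\in(\cK^*)^d,\ dx\ne0\}.
\]

\begin{lem}\label{val}
Every valuation $v$ of $\cK$ satisfies $a(v)\le0$.
\end{lem}

\begin{proof}
The assertion is clear for the trivial valuation. Suppose that $v=\ord_\Gamma$ for a prime divisor $\Gamma$ on a model. At the generic point of $\Gamma$, take \'etale coordinates $x$ such that $x_1$ defines $\Gamma$ and the other $x_i$ are units. Then $-v_\Delta(d\log x)$ is the log discrepancy of $\Gamma$. So the assertion holds for divisorial valuations, that is, for positive multiples of such $\ord_\Gamma$.

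Suppose that it fails in general, and choose $v$ with $a(v)>0$ whose rational rank $s\le d$ is as large as possible. We will construct $w$ with $a(w)>0$ that is divisorial or has larger rational rank.

\smallskip
\emph{Step 1: choice of coordinates.} Put $C=1+p(d+2)$, and fix $\eps>0$ with $dC\eps<a(v)$. Choose $x$ with $v_\Delta(d\log x)<a(v)+\eps$. Multiplying the $x_i$ by $p$-th powers does not change the forms $dx_i/x_i$. So we may assume that $v(x_1),\dots,v(x_s)$ are linearly independent over $\Q$.

The extension of $\cK_0=k(x_1,\dots,x_d)$ given by $\cK$ is finite and separable. Put $\theta_i=x_i\,\partial/\partial x_i$. Replacing $x_i$ by $g$ multiplies $d\log x$ by $\theta_i(g)/g$. The choice of $x$ thus gives
\begin{equation}\label{der}
v(\theta_ig)\ge v(g)-\eps\qquad(g\in\cK,\ 1\le i\le d).
\end{equation}

\smallskip
\emph{Step 2: there are trace-dual bases $(e_j)$, $(e_j^*)$ of $\cK/\cK_0$ such that}
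\begin{equation}\label{dual}
v(e_je_j^*)>-(d+2)\eps\qquad\text{for all }j.
\end{equation}
Let $\widehat\cK/\widehat\cK_0$ be the extension of completions at $v$, and let $\Tr_v$ be its trace. Put
\[
\tau=\inf_{g\ne0}\big(v(\Tr_vg)-v(g)\big)\in[0,\infty).
\]
The infimum is the same over $\cK$ as over $\widehat\cK$. Write $g\in\cK$ as $\sum_b g_b^px^b$ with $0\le b_i<p$. Then
\[
g_b^px^b=\prod_i\big(1-(\theta_i-b_i)^{p-1}\big)g,
\]
so $v(g_b^px^b)\ge v(g)-d(p-1)\eps$ by \eqref{der}. Since $\Tr_vg=\sum_b(\Tr_vg_b)^px^b$, we obtain $\tau\ge p\tau-d(p-1)\eps$. Hence $\tau\le d\eps$.

By \cite[2.3.3/4 and 2.6.2/3]{BGR84}, there is a basis $(e_j)$ of $\widehat\cK/\widehat\cK_0$ such that $v(c_je_j)\ge v(g)-\eps$ whenever $g=\sum c_je_j$. Here $c_j=\Tr_v(e_j^*g)$. Putting $h=e_j^*g$, we get
\[
v(\Tr_vh)-v(h)\ge-v(e_je_j^*)-\eps
\]
for all $h\ne0$. Thus $v(e_je_j^*)\ge-\tau-\eps\ge-(d+1)\eps$.

Now write $\cK\otimes_{\cK_0}\widehat\cK_0=\widehat\cK\times\cK'$, and add a basis of $\cK'$ to $(e_j)$. The added elements and their duals have component zero in $\widehat\cK$. The field $\cK$ is dense in this algebra, and the dual basis depends continuously on the basis. So a close enough basis taken from $\cK$ satisfies \eqref{dual}.

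\smallskip
\emph{Step 3: perturbation on $\cK_0$.} We claim that $v_0=v|_{\cK_0}$ is the pointwise limit of a sequence of valuations of $\cK_0$ that satisfy \eqref{der} on $\cK_0$, and are divisorial or have rational rank greater than $s$. It suffices to check \eqref{der} on polynomials, because $g\mapsto\theta_i(g)/g$ turns products into sums.

If $s=d$, then $v_0$ is monomial in $x$, and we take monomial valuations with nearby rational weights.

Let $s<d$. For $g\in k[x]$ and $\rho\in\mathbb R$, write
\[
g(x_1,\dots,x_{d-1},x_d(1+u))=\sum_{j\ge0}g_ju^j,\qquad w_\rho(g)=\min_j\big(v(g_j)+j\rho\big).
\]
Then $w_\rho$ is the restriction of a Gauss valuation of $\cK_0(u)$, and hence is a valuation. It satisfies \eqref{der} because $(\theta_ig)_j=\theta_i(g_j)$. For fixed $g\neq0$, the value $w_\rho(g)$ is continuous and nondecreasing in $\rho$, and equals $v(g)$ for $\rho\gg0$.

Let $\rho_0$ be the infimum of those $\rho$ with $w_\rho=v_0$, with $\rho_0=\infty$ if there are none. The case $g=x_d$ shows that $\rho_0\ge0$. As $\rho$ increases to $\rho_0$, we have $w_\rho\to v_0$. For $\rho<\rho_0$, some value $w_\rho(g)$ equals $v(g_j)+j\rho$ with $j>0$. Also $w_\rho(x_i)=v(x_i)$ for $i\le s$. So $w_\rho$ has rational rank greater than $s$ if $\rho\notin\Q\cdot v(\cK^*)$. This proves the claim.

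\smallskip
\emph{Step 4: extension to $\cK$.} Extend each member of the sequence to a Galois closure of $\cK/\cK_0$. The values of a fixed element $g\ne0$ stay bounded, as the minimal polynomials of $g$ and $1/g$ show. By Tychonoff's theorem the extensions have a cluster point, which is a valuation extending $v_0$. After applying a Galois automorphism, we may assume that it extends $v$. Hence some member of the sequence extends to a valuation $w$ of $\cK$ with
\[
w(e_je_j^*)>-(d+2)\eps\ \text{ for all }j,\qquad w_\Delta(d\log x)>dC\eps.
\]

The families $(e_j^p)$ and $(e_j^{*p})$ are also trace-dual bases. Let $\Tr_w$ be the trace between the completions at $w$. The completion of $\cK$ is a direct factor of the base change of $\cK$ to the completion of $\cK_0$, so
\[
g=\sum_j\Tr_w(ge_j^p)\,e_j^{*p}\qquad(g\in\cK).
\]
By Step 3, $\theta_i$ extends to the completion of $\cK_0$, where it lowers $w$ by at most $\eps$. By separability it extends uniquely to the completion of $\cK$, compatibly with its action on $\cK$. It kills $p$-th powers, and $\Tr_w$ does not lower $w$. Applying $\theta_i$ to the last formula, we get $w(\theta_ig)\ge w(g)-C\eps$.

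For any tuple $x'$ we have $d\log x'=\det(\theta_i(x'_j)/x'_j)\,d\log x$. Therefore $a(w)\ge w_\Delta(d\log x)-dC\eps>0$. But $w$ is divisorial or has rational rank greater than $s$, a contradiction.
\end{proof}

Let $t_1,\dots,t_n$ be affine coordinates on $\PP^n$, where $n\ge1$, and let $H$ be the hyperplane at infinity. We pull back $H$ and the b-divisors of $F$ to $F\times\PP^n$ without change of notation. If $K_F=\operatorname{div}\omega_F$, we use $\omega_0=\omega_F\wedge dt$ on the product.

\begin{prop}\label{mather}
Let $\mathfrak z\ne0$ be an ideal on $F$ that vanishes on $\operatorname{Sing}F\cup\operatorname{Supp}\Delta$, and let $Z$ be a positive rational multiple of its b-divisor. Suppose that $Z\ge K_F+\Delta-\widehat K_F$. Then for every integer $R\ge1$ there is a model $V$ of $F\times\PP^n$ with
\[
\widehat K_V\ge K_F+\Delta-(d+n+2)H-(1+1/R)(Z-RH)_+.
\]
\end{prop}

\begin{proof}
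We first find a finite set $\Sigma$ of pairs $(x,b)\in(\cK^*)^d\times\mathbb Z^d$ with $dx\ne0$, such that every valuation $v$ of $\cK$ with $v(Z)\le R(R+1)$ satisfies
\begin{equation}\label{cover}
v(x_i)>b_i\ \text{ for all }i,\qquad v_\Delta(dx)<\sum_ib_i+d+1
\end{equation}
for some $(x,b)\in\Sigma$.

Consider the Berkovich space $F^{\rm an}$ over the trivially valued field $k$. Its points are the valuations $v$ of the residue fields of the points $\xi\in F$, and it is compact \cite[\S3.5]{Ber90}. The subset $\{v(Z)\le R(R+1)\}$ is closed. For fixed $(x,b)$, let $U\subset F$ be the open set where the $x_i$ are regular and $\operatorname{div}(dx)+\Delta$ is zero. Then \eqref{cover} defines an open subset of $U^{\rm an}$. So it is enough to find $(x,b)$ for each point $v$ of the closed subset.

If $\xi$ is the generic point of $F$, Lemma~\ref{val} gives $x$ with $v_\Delta(d\log x)<1$. We take for $b_i$ the largest integer less than $v(x_i)$. Otherwise $\xi$ is a smooth point outside $\operatorname{Supp}\Delta$, because $v(Z)<\infty$. Choose \'etale coordinates $x$ near $\xi$ with $x_1$ vanishing at $\xi$. Then $v(x_1)=\infty$ and $v_\Delta(dx)$ is finite. We take any integers $b_i<v(x_i)$ for $i\ge2$, and then $b_1\gg0$. This gives $\Sigma$.

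For $(x,b)\in\Sigma$ and $1\le j\le n$, form the tuple
\[
z=\big(x_1t_j^{b_1},\dots,x_dt_j^{b_d},\ 1/t_j,\ (t_i/t_j)_{i\ne j}\big).
\]
It satisfies $dz=\pm t_j^{\sum b_i-n-1}dx\wedge dt$. Let $V$ be a model dominating $F\times\PP^n$ on which all entries of these finitely many tuples define morphisms to $\PP^1$. We check the inequality at each valuation $w$ of $k(V)$.

If $w(Z)\ge R(R+1)w(H)$, then $w(Z)\le(1+1/R)\,w((Z-RH)_+)$. The inequality then follows from
\[
\widehat K_V\ge\widehat K_F-(n+1)H\ge K_F+\Delta-Z-(n+1)H.
\]

Otherwise $w(H)>0$, and we normalize $w$ so that $w(H)=1$. Choose $j$ with $w(t_j)=-1$, and choose $(x,b)\in\Sigma$ for $v=w|_\cK$. All entries of the corresponding $z$ have nonnegative value, so they are regular at the center of $w$ on $V$. Hence
\begin{align*}
w(\widehat K_V)\ge w(\omega_0/dz)&=v(K_F+\Delta)-v_\Delta(dx)+\sum_i b_i-n-1\\
&>v(K_F+\Delta)-(d+n+2).\qedhere
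\end{align*}
\end{proof}

\section{Algebraic fiber spaces with log canonical generic fibers}\label{s5}

Theorem~\ref{volthm} will follow by base change from an effective statement for adjoint divisors.

\begin{thm}\label{eff}
Let $f$ and $\Delta$ be as in Setting~\ref{set}. Assume that the base field is algebraically closed, that $X_\oeta$ is connected, and that $n,d\ge1$. Let $B$ be a very ample divisor on $Y$, let $T>N+2$ be rational, and let $L$ be a $\Q$-Cartier divisor such that $L-(K_X+\Delta)-Tf^*B$ is nef. Then every $\Q$-divisor $E$ on $Y$ satisfies
\[
\vol(L+f^*E)\ge\binom Nn\Big(1-\frac{N+2}T\Big)^n\vol(L_\oeta)\vol(E).
\]
\end{thm}

We first set up the series of initial terms. Call the base field $k_0$, and embed $k_0(Y)$ in an uncountable algebraically closed field $k$. We extend scalars to $k$ and keep the same notation. The embedding defines a closed point $y\in Y$. The fiber $(F,\Delta_F)$ over $y$ is a base change of the geometric generic fiber, so it is log canonical.

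Let $X'\to X$ be a model defined over $k_0$. It is flat over $Y$ near $y$. Its fiber $F'$ over $y$ is integral and birational to $F$, and it lies in no proper closed subset defined over $k_0$. So a b-divisor $M$ defined over $k_0$ restricts to a b-divisor $M_F$ of $F$. If $t_1,\dots,t_n$ are local parameters at $y$, flatness gives
\begin{equation}\label{gr}
\bigoplus_{j\ge0}\mathfrak m_y^j\cO_{X'}/\mathfrak m_y^{j+1}\cO_{X'}\cong\cO_{F'}[t_1,\dots,t_n].
\end{equation}
In particular, the blow-up $\widetilde X$ of $X$ along $F$ has the integral exceptional divisor $G\cong F\times\PP^{n-1}$, and $\widetilde X$ is normal. When $n=1$ we have $\widetilde X=X$ and $G=F$.

A nonzero function regular at the generic point of $F$ has an initial form in $k(F)[t_1,\dots,t_n]$. This form is homogeneous, and its degree is the order of the function along $G$. For an integral b-divisor $M$ defined over $k_0$, let $W(M,j)$ be the span of the initial forms of degree at most $j$ of elements of $H^0(M)$. We regard it as a space of rational functions on $F\times\PP^n$. By \eqref{gr},
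\begin{gather}
\dim W(M,j)=h^0(M)-h^0(M-(j+1)G),\label{dimW}\\
W(M,j)\subset H^0(M_F+jH),\qquad W(M,j)W(M',j')\subset W(M+M',j+j').\label{multW}
\end{gather}

For $T>0$ put
\[
\Phi(M,T)=\vol(M)-\vol(M-TG).
\]
If $M$ is big and $T$ is an integer, then $W(mM,mT)$ is a big graded series. Indeed, $W(A,1)=H^0(A_F+H)$ for a sufficiently ample $A$ on $X$, and $mM-A$ has a nonzero section defined over $k_0$ for $m\gg0$. By \eqref{dimW}, the volume of this series is $\Phi(M,T)$, which is therefore positive.

\begin{lem}\label{three}
Let $L$ be a big Cartier divisor on $X$ defined over $k_0$, and let $T\ge1$ be an integer. Suppose that $L-TG$ is either big or not pseudo-effective. Put $\gamma'=\gamma_{L-TG}$ in the first case and $\gamma'=0$ in the second, and put $\beta=\gamma_L-\gamma'$. Let $\gamma$ be the functional of the series $W_m=W(mL,mT)$.
\begin{enumerate}
\item If $M$ is a $\Q$-Cartier divisor on $X$ defined over $k_0$, $\tau\in\Q_{\ge0}$, and $M-\tau f^*B$ is ample, then $\beta(M)+\tau\gamma'(G)\ge\gamma(M_F+\tau H)$.
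\item If $Z\ge0$ is a b-divisor defined over $k_0$, then $\lim_{R\to\infty}\gamma((Z_F-RH)_+)\le\beta(Z)$.
\item $\beta(K_X+\Delta)\ge\gamma(K_F+\Delta_F-(N+2)H)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Phi=\Phi(L,T)$ and $P_m=P(W_m)$. In (1) and (2), $\eps>0$ is small and rational, and $m$ is sufficiently divisible.

(1) Since $B$ is very ample, $W(f^*B,1)$ contains $1,t_1,\dots,t_n$. A multiple of $M-\tau f^*B$ is base point free. So \eqref{multW} gives
\[
P\big(W(m(L+\eps M),m(T+\eps\tau))\big)\ge P_m+m\eps(M_F+\tau H).
\]
All three b-divisors here are nef. By \eqref{fujita},
\[
\Phi(L+\eps M,T+\eps\tau)\ge\Phi+N\eps\,\gamma(M_F+\tau H).
\]
By Lemma~\ref{gamma}(3), the left side has derivative $N(\beta(M)+\tau\gamma'(G))$ at $\eps=0$.

(2) The limit exists because $(Z_F-RH)_+$ is effective and decreases with $R$. Put $L_j=P(H^0(jL))/j$ and $L'=L_j-\eps Z$. By Lemma~\ref{gamma}(3), we can choose $j$, depending on $\eps$, so that
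\[
\vol(L')\ge\vol(L)-N\eps\gamma_L(Z)-O(\eps^2).
\]
In particular $L'$ is big. Since $L'\le L-\eps Z$, we also have
\[
\vol(L'-TG)\le\vol(L-TG)-N\eps\gamma'(Z)+o(\eps).
\]
Hence
\begin{equation}\label{loss}
\Phi(L',T)\ge\Phi-N\eps\beta(Z)-o(\eps).
\end{equation}

Put $P'_m=P(W(mL',mT))$. From $L'\le L$ we get $P'_m\le P_m$. As $mL_j$ is base point free, $m(L_j)_F=P(W(mL_j,0))\le P_m$. So \eqref{multW} gives
\[
P'_m\le m(L'_F+TH)\le P_m-m(\eps Z_F-TH).
\]
The two bounds together say that $m(\eps Z_F-TH)_+\le P_m-P'_m$. Apply $\gamma$, use both parts of Lemma~\ref{gamma}(2), and let $m\to\infty$. With \eqref{loss} we obtain
\[
\eps\,\gamma\big((Z_F-\tfrac T\eps H)_+\big)\le\Phi-\Phi(L',T)^{1/N}\Phi^{1-1/N}\le\eps\beta(Z)+o(\eps).
\]
Dividing by $\eps$ and letting $\eps\to0$ proves (2).

(3) We construct a b-divisor $Z$ over $k_0$. Choose $l\ge1$ such that $l\Delta$ is integral and $l(K_X+\Delta)$ is Cartier. On the generic fiber, the image of
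\[
(\Omega^d_{X_\eta})^{\otimes l}\to\cO_{X_\eta}(l(K_{X_\eta}+\Delta_\eta))
\]
is the product of the target and an ideal $\mathfrak j$. Let $\mathfrak s$ be an ideal defining the non-smooth locus of $X_\eta$, which has codimension at least two. Let $\mathfrak z$ be the intersection of $\cO_X(-l\Delta)$ with the ideal of the schematic closure of $V(\mathfrak{js})$ in $X$. Define $Z$ by $v(Z)=v(\mathfrak z)/l$.

The ideal $\mathfrak j$ agrees with $\cO(-l\Delta_\eta)$ on the smooth locus. Hence the trace of $Z$ on $X$ is $\Delta$, and $\mathfrak z|_{X_\eta}=\mathfrak{js}$. The b-divisor of $\mathfrak j\cO_F$ is $l(K_F+\Delta_F-\widehat K_F)$. So $Z_F$ satisfies the hypotheses of Proposition~\ref{mather}.

Now $K_X+\Delta-Z$ has trace $K_X$ on $X$, and $K_X+\Delta-Z+(n-1)G$ has trace $K_{\widetilde X}$ on $\widetilde X$. By \eqref{dimW},
\[
\dim W_m=h^0(mL)-h^0(m(L-TG)-G).
\]
Apply Proposition~\ref{second}(2) on $X$ to the first term. The second term vanishes if $L-TG$ is not pseudo-effective. If $L-TG$ is big, apply Lemma~\ref{twist} and Proposition~\ref{second}(2) on $\widetilde X$ to it. In both cases
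\[
\dim W_m=\frac{\Phi}{N!}m^N-\frac{\beta(K_X+\Delta-Z)-(n+1)\gamma'(G)}{2(N-1)!}m^{N-1}+o(m^{N-1}).
\]
Compare this with Proposition~\ref{second}(1). Since $\gamma'(G)\ge0$, we find that
\[
\beta(K_X+\Delta)-\beta(Z)\ge\gamma(\widehat K_V)
\]
for every model $V$ of $F\times\PP^n$. By Proposition~\ref{mather}, for every $R\geq 1$ the left side is at least
\[
\gamma(K_F+\Delta_F-(N+2)H)-(1+1/R)\,\gamma((Z_F-RH)_+).
\]
Let $R\to\infty$ and use (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{eff}]
We may assume that $L_F$ is big. We first prove that
\begin{equation}\label{jets}
\Phi(L,T)\ge\binom Nn(T-N-2)^n\vol(L_F).
\end{equation}
The right side is the volume of $L_F+(T-N-2)H$ on $F\times\PP^n$. Put $M=L-(K_X+\Delta)$.

Suppose first that $L$ is big and $M-Tf^*B$ is ample. If $L-TG$ is pseudo-effective, then $L-T'G$ is big for $0<T'<T$. By continuity in $T$, we may therefore assume that $L-TG$ is big or not pseudo-effective. Choose $i\ge1$ such that $iL$ is Cartier and $iT$ is an integer, and apply Lemma~\ref{three} to $(iL,iT)$. Using its parts (3) and (1), the latter with $\tau=T$, together with Lemma~\ref{gamma}, we get
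\begin{align*}
i^{N-1}\Phi(L,T)&=\beta(K_X+\Delta)+\beta(M)+T\gamma'(G)\\
&\ge\gamma(L_F+(T-N-2)H)\\
&\ge\vol(L_F+(T-N-2)H)^{1/N}\big(i^N\Phi(L,T)\big)^{1-1/N}.
\end{align*}
Since $\Phi(L,T)>0$, this gives \eqref{jets}.

In general, take an ample divisor $A$ defined over $k_0$, and let $s_0$ be the infimum of those $s\ge0$ for which $L+sA$ is big. For rational $s>s_0$, the inequality \eqref{jets} holds for $L+sA$. So $\vol(L+sA)$ is bounded below by a positive constant, and $L+s_0A$ is big. The big cone is open, so $s_0=0$. Letting $s\to0$ proves \eqref{jets}.

For sufficiently divisible $m$, let $\mathcal G_m\subset f_*\cO_X(mL)$ be the subsheaf generated by global sections, and let $r_m$ be its rank. It is defined over $k_0$, so it is free at $y$. A section that vanishes in $\mathcal G_m/\mathfrak m_y^{mT+1}\mathcal G_m$ has order greater than $mT$ along $G$. Thus
\[
\dim W(mL,mT)\le r_m\binom{mT+n}{n},
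\]
and so $\liminf r_m/m^d\ge n!\,\Phi(L,T)/(N!\,T^n)$. On the other hand, an injection $\cO_Y^{\oplus r_m}\to f_*\cO_X(mL)$ shows that $h^0(m(L+f^*E))\ge r_m\,h^0(mE)$. Hence
\[
\vol(L+f^*E)\ge T^{-n}\,\Phi(L,T)\vol(E),
\]
and \eqref{jets} completes the proof.
\end{proof}

We return to Setting~\ref{set} and its base field. The next lemma shows that the setting is preserved by base change.

\begin{lem}\label{bc}
Let $Y'\to Y$ be a generically finite surjective morphism from a regular projective variety. Let $X'$ be the normalization of a component of $X\times_YY'$ that dominates $Y'$, and let $h:X'\to X$ be the projection. Then
\[
h^*(K_{X/Y}+\Delta)=K_{X'/Y'}+\Delta'
\]
with $\Delta'\ge0$, and the geometric generic fiber of $(X',\Delta')$ is a union of components of $(X_\oeta,\Delta_\oeta)$.
\end{lem}

\begin{proof}
Define the two relative canonical divisors by a rational relative $d$-form on $X$ and its pullback. This determines $\Delta'$. The assertion on generic fibers holds because $X_\eta$ is geometrically normal.

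To prove $\Delta'\ge0$ we use the effectivity of the different \cite[Definition~4.2, Proposition~4.5]{Kol13}. It says the following. Let $\Gamma$ be a prime divisor on a normal variety $V$, and let $\Theta\ge0$ be a $\Q$-divisor not containing $\Gamma$, with $K_V+\Gamma+\Theta$ $\Q$-Cartier. Then the residue map identifies the pullback of $K_V+\Gamma+\Theta$ to the normalization $\Gamma^\nu$ with $K_{\Gamma^\nu}$ plus an effective $\Q$-divisor.

Embed $Y'$ in $Y\times\PP^r$. Both are regular, so $Y'$ is locally the transversal intersection of $r$ regular divisors $S_i$. There
\[
K_{Y'}=\Big(K_{Y\times\PP^r}+\sum S_i\Big)\Big|_{Y'}.
\]
Since $f$ is generically smooth, the pullbacks $S'_i$ to $X\times\PP^r$ meet transversally at the generic point of $X'$. Apply adjunction $r$ times, each time to the component through that point. We get
\[
\Big(K_{X\times\PP^r}+\Delta\times\PP^r+\sum S'_i\Big)\Big|_{X'}=K_{X'}+\Delta'',\qquad\Delta''\ge0.
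\]
Subtracting the pullback of the formula for $K_{Y'}$ shows that $\Delta'=\Delta''$ over the open set considered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{volthm}]
Apply de Jong's theorem \cite[Theorem~4.1]{dJ96} over $\overline k$, and descend to a finite extension $k'$ of $k$. We obtain a generically finite surjection $g:Y'\to Y$, with $Y'$ projective, smooth and geometrically connected over $k'$. We can choose it so that the varieties $X'_i$ of Lemma~\ref{bc} are geometrically normal over $k'$ and have geometrically integral generic fibers.

The degrees of the maps $h_i:X_i'\to X$ add up to $\deg g$, and a generically finite pullback multiplies volumes by its degree. Also $\vol(D_\oeta)$ is the sum of the volumes on the components of $X_\oeta$. So the inequalities for the morphisms $X'_i\to Y'$ add up to a positive multiple of the inequality for $f$. We may thus assume that $k$ is algebraically closed and $X_\oeta$ is connected.

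The case $n=0$ is trivial. If $d=0$, then $f$ is birational and $K_{X/Y}\ge0$, so $D$ is pseudo-effective and the assertion is clear. Assume that $n,d\ge1$, and fix a very ample divisor $B$ on $Y$ and an integer $T>N+2$.

Put $q=p^e$. Apply Lemma~\ref{bc} to the $e$-th Frobenius morphism of $Y$, twisting the $k$-structure of its source. We get $f':(X',\Delta')\to Y$ and a morphism $h:X'\to X$ of degree $q^n$. The divisor $L=h^*D+f'^*(K_Y+TB)$ satisfies the hypothesis of Theorem~\ref{eff}, and
\[
h^*(D+f^*E)=L+f'^*(qE-K_Y-TB).
\]
Therefore
\[
q^n\vol(D+f^*E)\ge\binom Nn\Big(1-\frac{N+2}T\Big)^n\vol(D_\oeta)\vol(qE-K_Y-TB).
\]
Divide by $q^n$, let $e\to\infty$, and then let $T\to\infty$.
\end{proof}

\section{Numerical Kodaira dimension of algebraic fiber spaces}\label{s6}

It remains to pass from volumes to spaces of sections.

\begin{lem}\label{compare}
Let $X$ be a normal projective variety of dimension $N$ over an $F$-finite field $k$. Let $D$ be a $\Q$-Cartier divisor and $B$ a Cartier divisor on $X$. Then there is an ample Cartier divisor $A$ such that, for all $m\ge1$,
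\[
h^0(\lfloor mD\rfloor+B)\le\frac{\vol(mD+A)}{N!},\qquad\frac{\vol(mD+B)}{N!}\le h^0(\lfloor mD\rfloor+A).
\]
\end{lem}

\begin{proof}
Write $m=m'+r$, with $m'D$ Cartier and $r$ bounded. The finitely many divisors $rD$ and $\lfloor rD\rfloor$, and also $B$, can be absorbed in $A$. So it suffices to find Cartier divisors $A_0$ and $A_1$ such that every Cartier divisor $L$ satisfies
\[
h^0(L)\le\vol(L+A_0)/N!,\qquad\vol(L)/N!\le h^0(L+A_1).
\]

Let $A_0$ be $N+1$ times a very ample divisor, and choose $A_1$ with an injection $\omega_X(A_0)\to\cO_X(A_1)$. Let $\Fr$ be the absolute Frobenius morphism, and put $q=p^e$. By Serre vanishing and Castelnuovo--Mumford regularity, as in \cite[Lemma~3.3]{Eji22}, the sheaves
\[
(\Fr^e_*\cO_X)(A_0)\quad\text{and}\quad(\Fr^e_*\omega_X)(A_0)\cong\mathcal Hom(\Fr^e_*\cO_X,\omega_X(A_0))
\]
are globally generated for $e\gg0$. Both have rank $\rho=q^N[k:k^q]$. Sections that form bases at the generic point give injections
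\[
\cO_X^{\oplus\rho}\to(\Fr^e_*\cO_X)(A_0),\qquad\Fr^e_*\cO_X\to\cO_X(A_1)^{\oplus\rho}.
\]
Twist by $L$ and take sections. Since $\Fr^e_*$ multiplies $h^0$ by $[k:k^q]$, we get
\[
q^Nh^0(L)\le h^0(q(L+A_0)),\qquad h^0(qL)\le q^Nh^0(L+A_1).
\]
Now let $e\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{compare} to $Y$ and to the components of $X_\oeta$. It gives ample Cartier divisors $A'$ on $X$ and $C'$ on $Y$ such that, for all $m\ge1$,
\[
h^0(\lfloor mD_\oeta\rfloor+B)\,h^0(\lfloor mE\rfloor+C)\le\frac{\vol(mD_\oeta+A'_\oeta)}{d!}\cdot\frac{\vol(mE+C')}{n!}.
\]
By Theorem~\ref{volthm} for $D+\frac1mA'$ and $E+\frac1mC'$, the right side is at most
\[
\vol\big(m(D+f^*E)+A'+f^*C'\big)/N!.
\]
Lemma~\ref{compare} on $X$ bounds this by $h^0(\lfloor m(D+f^*E)\rfloor+A)$, with $A$ independent of $m$. This proves \eqref{prod}.

If one nonnegative sequence has positive lower limit and another has positive upper (resp.\ lower) limit, then their product has positive upper (resp.\ lower) limit. This gives the inequalities for $\kappa_\sigma$ and $\kappa_\sigma^-$. Finally, \eqref{N} follows from $\kappa\le\kappa_\sigma^-$.
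\end{proof}

\begin{proof}[Proof of Corollary~\ref{sym}]
Let $M$ be the divisor in question, and let $r$ be the dimension of its variety. By Theorem~\ref{main}, it is enough to show that $\kappa_\sigma(M)=\kappa^-_\sigma(M)$. This is clear if $\kappa(M)=\kappa_\sigma(M)$ or if $M$ is not pseudo-effective, so assume that $M$ is pseudo-effective.

By Lemma~\ref{compare}, both invariants can be computed from the sequence $u(m)=\vol(mM+A)$ with $A$ ample. Replacing $A$ by another big divisor changes $u$ only by a bounded factor. After an alteration and a field extension, we may therefore work on a smooth variety over an algebraically closed field.

If $M$ is nef, then $u$ is a polynomial and we are done. For $r\le3$, it suffices to show for $j\in\{0,1,r-1,r\}$ that $u(m)/m^j$ has positive lower limit whenever it has positive upper limit.

For $j=0$ we have $u(m)\ge\vol(A)$, and for $j=r$ the ratio tends to $\vol(M)$. For $j=r-1$ we may assume that $\vol(M)=0$. The function $t\mapsto\vol(M+tA)$ is convex for $t\ge0$, since its derivative $r\langle(M+tA)^{r-1}\rangle\cdot A$ is nondecreasing \cite{BFJ09,Cut15}. So $u(m)/m^{r-1}=m\vol(M+\frac1mA)$ converges.

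For $j=1$ we use the negative part $N_\sigma$ of the divisorial Zariski decomposition. Its coefficients are lower semicontinuous on the pseudo-effective cone, and $N_\sigma(M'-\Gamma)=N_\sigma(M')-\Gamma$ for $0\le\Gamma\le N_\sigma(M')$; see \cite[\S2]{CHMS14}. If $M\not\equiv N_\sigma(M)$, then $\kappa_\sigma^-(M)\ge1$ by \cite[Theorem~1.1]{CHMS14}.

Suppose that $M\equiv N_\sigma(M)=:\Theta$. We check that $u$ is bounded, as in \cite[V.1.12]{Nak04}. Put
\[
\Theta_m=m\Theta-\min\{m\Theta,N_\sigma(m\Theta+A)\},
\]
with the minimum taken coefficientwise. Then $u(m)=\vol(\Theta_m+A)$, and $\Theta_m$ has no component in common with $N_\sigma(\Theta_m+A)$. If the $\Theta_m$ were unbounded, a rescaled subsequence would converge to an effective $\Theta'\ne0$ having no component in common with $N_\sigma(\Theta')$. But $\Theta'\le c\Theta$ for some $c$, so $N_\sigma(\Theta')=\Theta'$. This is a contradiction, and hence $u$ is bounded.
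\end{proof}

The hypothesis of log canonicity is needed even when $f$ is smooth.

\begin{eg}\label{ex}
Let $f:X=\mathbb F_1\to Y=\PP^1$, with fiber $\Gamma$, negative section $S$, and a section $S'\sim S+\Gamma$ disjoint from $S$. For rational $0<\eps<1$, put $\Delta=(1+\eps)S+(1-\eps)S'$. Then
\[
D=K_{X/Y}+\Delta\sim_\Q-\eps\Gamma.
\]
So $\kappa_\sigma(D)=-\infty$ and $\kappa(D_\oeta)=0$, and \eqref{N} fails for $E=0$, however small $\eps$ is. For counterexamples with $\Delta=0$ and singular geometric generic fiber, see \cite[Example~4.5]{Eji22}, which is based on \cite{CEKZ21}.
\end{eg}

\begin{thebibliography}{CHMS14}
\bibitem[Ber90]{Ber90} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.
\bibitem[BGR84]{BGR84} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.
\bibitem[BFJ09]{BFJ09} S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. 18 (2009).
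\bibitem[Can17]{Can17} E.~Canton, \emph{Berkovich log discrepancies in positive characteristic}, arXiv:1711.03002.
\bibitem[CEKZ21]{CEKZ21} P.~Cascini, S.~Ejiri, J.~Koll\'ar and L.~Zhang, \emph{Subadditivity of Kodaira dimension does not hold in positive characteristic}, Comment. Math. Helv. 96 (2021).
\bibitem[CHMS14]{CHMS14} P.~Cascini, C.~Hacon, M.~Musta\c{t}\u{a} and K.~Schwede, \emph{On the numerical dimension of pseudo-effective divisors in positive characteristic}, Amer. J. Math. 136 (2014).
\bibitem[Cut14]{Cut14} S.~D.~Cutkosky, \emph{Asymptotic multiplicities of graded families of ideals and linear series}, Adv. Math. 264 (2014).
\bibitem[Cut15]{Cut15} S.~D.~Cutkosky, \emph{Teissier's problem on inequalities of nef divisors}, J. Algebra Appl. 14 (2015).
\bibitem[dJ96]{dJ96} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).
\bibitem[Eji22]{Eji22} S.~Ejiri, \emph{Numerical Kodaira dimension of algebraic fiber spaces in positive characteristic}, arXiv preprint, December 2022.
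\bibitem[FLT23]{FLT23} S.~Filip, J.~Lesieutre and V.~Tosatti, \emph{The volume of a divisor and cusp excursions of geodesics in hyperbolic manifolds}, arXiv:2312.01012.
\bibitem[Fuj20]{Fuj20} O.~Fujino, \emph{Corrigendum: On subadditivity of the logarithmic Kodaira dimension}, J. Math. Soc. Japan 72 (2020).
\bibitem[HW02]{HW02} N.~Hara and K.-i.~Watanabe, \emph{F-regular and F-pure rings vs.\ log terminal and log canonical singularities}, J. Algebraic Geom. 11 (2002).
\bibitem[Kaw07]{Kaw07} Y.~Kawamata, \emph{A product formula for volumes of varieties}, appendix to D.-Q.~Zhang, \emph{Small bound for birational automorphism groups of algebraic varieties}, Math. Ann. 339 (2007).
\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.
\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.
\bibitem[LM09]{LM09} R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
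\bibitem[Les22]{Les22} J.~Lesieutre, \emph{Notions of numerical Iitaka dimension do not coincide}, J. Algebraic Geom. 31 (2022).
\bibitem[Li21]{Li21} C.~Li, \emph{K-stability and Fujita approximation}, arXiv preprint, 2021.
\bibitem[Nak04]{Nak04} N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.
\bibitem[Oda12]{Oda12} Y.~Odaka, \emph{The Calabi conjecture and K-stability}, Int. Math. Res. Not. (2012).
\bibitem[OAI26]{OAI26} OpenAI, \emph{Projective Hodge lines and ordinary Iitaka subadditivity}, preprint, 2026, github.com/openai/math.
\bibitem[Pat14]{Pat14} Zs.~Patakfalvi, \emph{Semi-positivity in positive characteristics}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).
\bibitem[Pat20]{Pat20} Zs.~Patakfalvi, \emph{Pseudo-effectivity of the relative canonical divisor and uniruledness in positive characteristic}, arXiv:2009.07158.
\bibitem[Tem16]{Tem16} M.~Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, in: Nonarchimedean and tropical geometry, Springer, 2016.
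\end{thebibliography}

\end{document}
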